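\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\e{\varepsilon}
\def\Ob{\overline{\Omega}}
\def\ub{\overline{u_0}}

\begin{document}
\title{Boundedness beyond the Exponent $n/(n-2)$, Exponential Stabilization and Grow-up in a Parabolic-Elliptic Keller--Segel Model with Local Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for $u_t=\Delta(\gamma(v)u)$, $-\Delta v+v=u$ in dimensions $n\ge3$, with a non-increasing motility $\gamma$. For $\gamma(s)=s^{-k}$, uniform-in-time boundedness was known for $k<\frac n{n-2}$, a range that was expected to be optimal, and exponential stabilization was known for $k\le1$. We show that neither exponent is a threshold. All solutions are bounded for $k<k_*$, where $k_*>\frac n{n-2}$ depends only on $n$, and in three dimensions they are bounded for every $k<4$. All solutions converge exponentially to their mean for $k\le k_s$, where $k_s>1$ depends only on the domain. These results hold for general motilities, with no condition on $\gamma''$. For $k>\frac{2n}{n-2}$ we construct radial solutions that blow up in infinite time.
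\end{abstract}

\section{Introduction}
Many microorganisms adjust their movement to the concentration of a chemical that they produce themselves. In the model of Keller and Segel \cite{KS}, the cell density $u$ responds to the concentration $v$ according to
\[
u_t=\nabla\cdot\big(\gamma(v)\nabla u-u\chi(v)\nabla v\big).
\]
If a cell reads the concentration at a single point, which is called local sensing, then $\chi=-\gamma'$ and the equation reduces to $u_t=\Delta(\gamma(v)u)$. With a decreasing motility $\gamma$, this equation also underlies the description of bacterial stripe patterns in \cite{Fu}.

This paper concerns the parabolic-elliptic problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u),&x\in\Omega,\ t>0,\\
-\Delta v+v=u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),&x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge3$. We always assume
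\begin{equation}\label{ini}
u_0\in C^0(\Ob),\qquad u_0\ge0,\qquad u_0\not\equiv0,
\end{equation}
and
\[
\mathrm{(A0)}:\qquad\gamma\in C^3((0,\infty)),\qquad\gamma>0,\qquad\gamma'\le0 .
\]
We write $M=\int_\Omega u_0$ and $\ub=M/|\Omega|$. The decay of the motility is measured by
\[
\kappa(s)=-\frac{s\gamma'(s)}{\gamma(s)}\ge0,
\]
so that $\kappa\equiv k$ when $\gamma(s)=s^{-k}$.

Under (A0), problem \eqref{P} has a global classical solution \cite{JL}. The diffusion may nevertheless degenerate as $t\to\infty$, and whether it does depends on the decay of $\gamma$. For $\gamma(s)=s^{-k}$, boundedness was proved for $k<\frac2{n-2}$ by Ahn and Yoon \cite{AY}; see also \cite{FJb}. Jiang \cite{J} obtained boundedness and exponential stabilization in dimensions $n\ge4$ for motilities vanishing at infinity, under the conditions
\begin{equation}\label{Jcond}
\gamma+s\gamma'\ge0,\qquad l_0|\gamma'|^2\le\gamma\gamma''\quad\text{for some }l_0>\tfrac{n+2}4 .
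\end{equation}
For power laws, these mean $k\le1$ and $k<\frac4{n-2}$. Jiang and Lauren\c cot \cite{JL} then proved boundedness whenever
\begin{equation}\label{JLcond}
\liminf_{s\to\infty}s^k\gamma(s)>0,\quad\limsup_{s\to\infty}s^l\gamma(s)<\infty,\quad 0\le l\le k<\tfrac n{n-2},\quad k-l<\tfrac2{n-2}.
\end{equation}
For power laws they deduced stabilization for all $k\le1$. The range $k<\frac n{n-2}$ was also reached for fully parabolic systems in \cite{FSb,JLZ}, and it is still the range recorded in the recent paper \cite{SJ}. Jiang, Lauren\c cot and Zhang \cite{JLZ} describe it as likely to be optimal for \eqref{P}, and they single out its optimality as the main open question for their system.

In the opposite direction, unbounded solutions of local sensing systems have been constructed for $\gamma(s)=e^{-s}$ \cite{FJa,FSa}. We know of no such result for an algebraically decaying motility. The logarithmic Keller--Segel system, whose first equation is $u_t=\nabla\cdot(\nabla u-ku\nabla\log v)$, has the same equilibria as \eqref{P} with $\gamma(s)=s^{-k}$. For that system, Nagai and Senba \cite{NS} found finite-time blow-up when $k>\frac{2n}{n-2}$.

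Our main result shows that $\frac n{n-2}$ is not critical for boundedness in \eqref{P}, and that $1$ is not critical for stabilization.

\begin{theorem}\label{TH1}
Let $n\ge3$. There is $k_*>\frac n{n-2}$, depending only on $n$, with the following property. Suppose that $\gamma$ satisfies $\mathrm{(A0)}$ and one of the conditions
\begin{align*}
&\mathrm{(B1)}:\quad\limsup_{s\to\infty}s^{\frac n{n-2}}\gamma(s)>0;\\
&\mathrm{(B2)}:\quad\limsup_{s\to\infty}\kappa(s)<k_*;\\
&\mathrm{(B3)}:\quad n=3\ \text{ and }\ \sup_{s>0}\kappa(s)<4 .
\end{align*}
Then for every $u_0$ satisfying \eqref{ini}, the global classical solution of \eqref{P} satisfies
\begin{equation}\label{bdd}
\sup_{t\ge0}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty .
\end{equation}

Moreover, there is $k_s>1$, depending only on $\Omega$, with the following property. If $\gamma$ satisfies $\mathrm{(A0)}$ and $\kappa\le k_s$ on $(0,\infty)$, then for every $u_0$ satisfying \eqref{ini} there are $\alpha,C>0$ such that
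\begin{equation}\label{expo}
\|u(\cdot,t)-\ub\|_{L^\infty(\Omega)}+\|v(\cdot,t)-\ub\|_{W^{1,\infty}(\Omega)}\le Ce^{-\alpha t}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
The first inequality in \eqref{Jcond} says that $\kappa\le1$. Theorem \ref{TH1} therefore contains the main theorem of \cite{J}, weakens its first condition and removes its second. Condition $\mathrm{(B1)}$ contains \eqref{JLcond}. It includes the endpoint exponent, involves no upper bound on $\gamma$, and requires the lower bound only along a sequence.
\end{remark}

\begin{remark}
Let $\mu_1$ be the first positive Neumann eigenvalue of $-\Delta$. The linearization of \eqref{P} at $\ub$ has the eigenvalue $-\mu_1\gamma(\ub)\big(1-\frac{\kappa(\ub)}{1+\mu_1}\big)$. The constant state is thus linearly unstable when $\kappa(\ub)>1+\mu_1$, which explains why $k_s$ depends on $\Omega$.
\end{remark}

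Boundedness does fail for large exponents.

\begin{theorem}\label{TH2}
Let $n\ge3$, $\Omega=B_R(0)$ and $\gamma(s)=s^{-k}$ with $k>\frac{2n}{n-2}$. For each $A\in\big(\frac{2n}{k(n-2)},1\big)$ there is $r_*\in(0,R)$ with the following property. If $u_0$ is radial, satisfies \eqref{ini}, and $\int_{B_{r_*}(0)}u_0\ge AM$, then for some $c>0$ and all $t\ge0$,
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}\ge c(1+t)^{\frac n{k(n-2)-2}},\qquad
\|v(\cdot,t)\|_{L^\infty(\Omega)}\ge c(1+t)^{\frac{n-2}{k(n-2)-2}} .
\]
\end{theorem}

\begin{remark}
For $\gamma(s)=s^{-k}$ and $n=3$, the range of boundedness increases from $k<3$ to $k<4$, and unbounded solutions exist in a ball for $k>6$. For $n\ge4$, the value of $k_*$ given by our proof is close to $\frac n{n-2}$, and we have not optimized it. We do not determine the exact threshold in any dimension $n\ge3$.
\end{remark}

We now describe the method. The starting point is the identity of Fujie and Jiang \cite{FJa},
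\begin{equation}\label{key}
v_t+\gamma(v)u=\varphi:=(I-\Delta)^{-1}[\gamma(v)u].
\end{equation}
We invert $-\Delta$ instead of $I-\Delta$, as in duality arguments such as \cite{DLTW}. This gives a potential $w$, comparable to $v$, for which
\[
w_t+\gamma(v)u=\lambda(t),
\]
with a right-hand side independent of $x$. We follow a large value of $w$ backward in time, using $\int\lambda\,dt$ as a clock. Comparison with the heat equation shows that a peak must come from a plateau, whose width is determined by the duration of one step of this clock. The plateau produces a tail of order $|x|^{2-n}$, and the tail forces the previous step to be long. If $k=\frac{n+\e}{n-2}$, this argument gains a factor $1/\e$. The gain comes from the integral behind the classical Liouville theorem for $-\Delta V\ge V^{n/(n-2)}$ (see \cite[Section 8]{QS}). For small $\e$ it outweighs all other constants.

For $n=3$ we use a different argument and prove a uniform bound for $\nabla\log v$. The idea comes from the reflection proofs of Harnack inequalities for Yamabe flows \cite{Ye,JX}. We recast it as a two-point maximum principle in the manner of \cite{IL,AC}, with a weighted distance for the Neumann condition as in \cite{Ba}. This form tolerates the boundary and the nonlocal term $\varphi$.

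Stabilization follows from the Lyapunov identity of \cite{AY,J} and a new eventual bound for $\max v/\min v$ that depends only on $\Omega$. Theorem \ref{TH2} is proved with a shrinking subsolution for the cumulative mass of \cite{JaLu}. Its exponent arises from the same balance as in \cite{NS}.

Section 2 collects known results and estimates for the Neumann kernels. Section 3 contains the upper bounds for $v$. Theorems \ref{TH1} and \ref{TH2} are proved in Sections 4 and 5.

\section{Preliminaries}
We use the following consequence of \cite[Theorems 1.1 and 1.2]{JL}. Its last assertion is the case $k=l=0$ of \eqref{JLcond}.

\begin{theorem}\label{exist}
Assume $\mathrm{(A0)}$ and \eqref{ini}. Then \eqref{P} has a unique global non-negative classical solution
\[
(u,v)\in\big(C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty))\big)^2,
\]
and $\int_\Omega u=\int_\Omega v=M$ for all $t$. If in addition $\inf\gamma>0$, then \eqref{bdd} holds.
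\end{theorem}

Elliptic regularity gives $v\in C^0([0,\infty);C^1(\Ob))$. Applying $(I-\Delta)^{-1}$ to the first equation of \eqref{P} gives \eqref{key}.

Let $p_\tau(x,y)$ be the kernel of the Neumann heat semigroup $e^{\tau\Delta}$. It is classical \cite{Da,It} that $p_\tau$ is smooth and positive on $\Ob\times\Ob$ and that, with $C=C(\Omega)$,
\begin{equation}\label{gauss}
\begin{aligned}
p_\tau+\sqrt\tau\,|\nabla_xp_\tau|&\le C\tau^{-n/2}e^{-|x-y|^2/(C\tau)}&&\text{for }0<\tau\le1,\\
\big|p_\tau-|\Omega|^{-1}\big|+|\nabla_xp_\tau|&\le Ce^{-\mu_1\tau}&&\text{for }\tau\ge1.
\end{aligned}
\end{equation}
The kernel of $(I-\Delta)^{-1}$ is $G=\int_0^\infty e^{-\tau}p_\tau\,d\tau$. For $\theta\ge0$, put $J_\theta=\int_\theta^\infty(p_\tau-|\Omega|^{-1})\,d\tau$.

\begin{lemma}\label{kernel}
There are $a\ge1$, depending only on $n$, and $K>0$, depending only on $\Omega$, such that $N_\theta=K+J_\theta$ satisfies
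\begin{equation}\label{N}
a^{-1}(d^{2-n}+K)\le N_\theta(x,y)\le a(d^{2-n}+K),\qquad a^{-1}N_0\le G+K\le aN_0,
\end{equation}
where $d=\sqrt\theta+|x-y|$. Moreover, with $C=C(\Omega)$,
\begin{equation}\label{G}
C^{-1}|x-y|^{2-n}\le G(x,y)\le C|x-y|^{2-n},\qquad|\nabla_xG(x,y)|\le\frac{C\,G(x,y)}{|x-y|}.
\end{equation}
\end{lemma}

\begin{proof}
Consider any sequence $(\theta_j,x_j,y_j)$ with $d_j\to0$. After passing to a subsequence, $\theta_j/d_j^2\to\theta_\infty$ and $(x_j-y_j)/d_j\to z$, where $\sqrt{\theta_\infty}+|z|=1$. We may also assume that the domains $(\Omega-y_j)/d_j$ converge locally smoothly to $\mathbb R^n$ or to a half-space.

Their Neumann heat kernels with pole $0$ are $d_j^np_{\sigma d_j^2}(y_j+d_j\,\cdot\,,y_j)$, $\sigma>0$. They have unit mass and obey uniform Gaussian bounds by \eqref{gauss}. By parabolic regularity, they converge locally uniformly for $\sigma>0$ to the Neumann heat kernel of the limit domain. By reflection, this kernel lies between $\Gamma_\sigma$ and $2\Gamma_\sigma$, where $\Gamma_\sigma(z)=(4\pi\sigma)^{-n/2}e^{-|z|^2/4\sigma}$.

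By \eqref{gauss},
\[
d_j^{n-2}J_{\theta_j}(x_j,y_j)=\int_{\theta_j/d_j^2}^{1/d_j^2}d_j^np_{\sigma d_j^2}(x_j,y_j)\,d\sigma+o(1).
\]
Dominated convergence applies, since either $\theta_j/d_j^2\ge\frac14$ or $|x_j-y_j|/d_j\ge\frac12$. The limit lies between $F$ and $2F$, where $F=\int_{\theta_\infty}^\infty\Gamma_\sigma(z)\,d\sigma$. On the compact set $\sqrt{\theta_\infty}+|z|=1$, the function $F$ is bounded above and below by positive constants depending only on $n$. The same argument applies to $G$, with $\theta_j=0$.

Hence there are $c_n,C_n>0$ and $d_0(\Omega)>0$ such that $c_n\le d^{n-2}J_\theta\le C_n$ for $d\le d_0$. For $d\ge d_0$, $J_\theta$ is bounded by \eqref{gauss}. For large $K$ we therefore have
\[
c_nd^{2-n}-K/2\le J_\theta\le C_nd^{2-n}+K/2
\]
for all $d$. The same statements hold for $G$, and \eqref{N} follows. The first part of \eqref{G} follows because $G$ is also positive and continuous off the diagonal. Integrating \eqref{gauss} gives $|\nabla_xG|\le C|x-y|^{1-n}$, and hence the second part.
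\end{proof}

By \eqref{G}, $v\ge v_*:=M\inf G>0$. We define
\[
w(x,t)=\int_\Omega N_0(x,y)u(y,t)\,dy,\qquad h(t)=\|w(\cdot,t)\|_{L^\infty(\Omega)},
\]
\[
\lambda(t)=\frac1{|\Omega|}\int_\Omega\gamma(v)u,\qquad\Lambda(t)=\int_0^t\lambda(\tau)\,d\tau .
\]
Then $0<\lambda\le\lambda_*:=\gamma(v_*)\ub$, and \eqref{N} gives
\begin{equation}\label{vw}
v\le aw,\qquad KM/a\le w\le a(v+KM)\le C(\Omega)\,v .
\end{equation}
For $x_0\in\Ob$ and $r\ge0$, put
\[
P(r,t)=P_{x_0}(r,t)=\int_\Omega\big((r+|y-x_0|)^{2-n}+K\big)u(y,t)\,dy .
\]
As functions of $r$, $P$ is non-increasing and $r^{n-2}P$ is non-decreasing.

\begin{lemma}\label{lemw}
We have $-\Delta w=u-\ub$, $\partial_\nu w=0$ and
\begin{equation}\label{wt}
w_t+\gamma(v)u=\lambda(t).
\end{equation}
Moreover, for $r>0$ and $x\in\Ob$,
\begin{equation}\label{Pest}
\begin{gathered}
a^{-1}P(r,t)\le\big(e^{r^2\Delta}w(t)\big)(x_0)\le aP(r,t)\le aM(r^{2-n}+K),\\
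w(x,t)\ge a^{-1}P(|x-x_0|,t).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The kernel $J_0$ inverts the Neumann operator $-\Delta$ on functions of mean zero, and it annihilates constants. This gives the equation for $w$. Applied to $u_t=\Delta(\gamma(v)u)$, it gives \eqref{wt}. The estimates \eqref{Pest} follow from \eqref{N}, the identity $e^{\theta\Delta}w=\int_\Omega N_\theta(\cdot,y)u(y)\,dy$, and the inequality $|x-y|\le|x-x_0|+|y-x_0|$.
\end{proof}

\section{Time-independent upper bounds of $v$}
Throughout this section, (A0) and \eqref{ini} are in force.

\subsection{The conditions (B1) and (B2)}
We begin with a comparison with the heat equation.

\begin{lemma}\label{heat}
Let $0\le t'<t$, and suppose that $\gamma(v)\ge g\ge0$ on $\Omega\times[t',t]$. Then
\begin{equation}\label{heat1}
w(t)\le e^{g(t-t')\Delta}w(t')+\Lambda(t)-\Lambda(t').
\end{equation}
In particular, taking $g=0$, we always have
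\begin{equation}\label{slow}
w(t)\le w(t')+\Lambda(t)-\Lambda(t').
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemw}, $w_t-g\Delta w=\lambda-(\gamma(v)-g)u-g\ub\le\lambda$. The comparison principle gives \eqref{heat1}.
\end{proof}

The next lemma is the main step. It says that $\Lambda$ increases slowly in the presence of a plateau of height $s$ and width $\rho$.

\begin{lemma}\label{tail}
There is $c_1>0$, depending only on $n$, with the following property. Let $0<\e\le1$ and $k=\frac{n+\e}{n-2}$. There is $s_0=s_0(\e,\Omega,M)$ such that, if $0\le t'<t$, $x_0\in\Ob$, $\rho,b>0$ and $s\ge s_0$ satisfy
\[
P_{x_0}(\rho,t)\ge s,\qquad\Lambda(t)-\Lambda(t')\ge\frac s{2a},\qquad\gamma(v)\le bw^{-k}\ \text{ on }\Omega\times[t',t],
\]
then
\begin{equation}\label{tail1}
b\,(t-t')\ge\frac{c_1}\e\,s^k\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a radius.} Fix $L=L(n)\ge1$ such that
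\[
2^{n-2}aL^{-2/k}\le\frac1{32a}\qquad\text{for all }\e\in(0,1].
\]
For $R>0$, put
\[
\xi(x)=|x-x_0|^{-n-\e}\mathbf 1_{\{|x-x_0|>R\}},\qquad X=\int_{\mathbb R^n}\xi=\frac{|S^{n-1}|}{\e R^\e}.
\]
Since $\Omega$ is smooth, at least a quarter of every sufficiently small sphere centered in $\Ob$ lies in $\Omega$. Hence there is $r_1=r_1(\e,\Omega)\le1/L$ such that
\begin{equation}\label{xi}
\int_\Omega\xi\ge X/8\qquad\text{whenever }R\le Lr_1 .
\end{equation}

Take $s_0>M(1+K)$, so that $P(1,t)<s$. After enlarging $\rho$, we may assume that $P(\rho,t)=s$ and $\rho<1$. Put $B=M^k(r_1^{2-n}+K)^k$.

By \eqref{vw}, $\lambda\le b\,\ub(a/KM)^k$ on $[t',t]$. Thus $b(t-t')\ge cs$ with $c=c(\e,\Omega,M)>0$. If $s^k\rho^2\le B$, then \eqref{tail1} follows once $s_0\ge c_1B/(c\e)$, where $c_1$ is the constant found in Step 3. We may therefore assume that $s^k\rho^2>B$.

Let $r$ maximize $\sigma^2P(\sigma,t)^k$ over $\sigma\in[\rho,1]$, and set $s_1=P(r,t)\le s$. Then $s_1^kr^2\ge s^k\rho^2>B$, which forces $r<r_1$ by \eqref{Pest}. Take $R=Lr$. Then $R\le1$, and maximality gives
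\begin{equation}\label{PR}
P(R,t)\le L^{-2/k}s_1 .
\end{equation}
Choose $t''\in[t',t)$ with $\Lambda(t)-\Lambda(t'')=s_1/(2a)$.

\emph{Step 2: a lower bound for $\iint\gamma(v)u\xi$.} The mean of $|x-y|^{2-n}$ over the sphere $|x-x_0|=\sigma$ equals $\max\{\sigma,|y-x_0|\}^{2-n}$. For $\sigma\ge R$, this is at most $2^{n-2}(R+|y-x_0|)^{2-n}$. Hence \eqref{N} and \eqref{PR} give
\[
\int_\Omega w(t)\xi\le2^{n-2}aXP(R,t)\le\frac{s_1X}{32a}.
\]
We multiply \eqref{wt} by $\xi$, integrate, and use \eqref{xi} and $w(t'')\ge0$. This yields
\begin{equation}\label{low}
\int_{t''}^t\!\int_\Omega\gamma(v)u\xi\ \ge\ \frac{s_1}{2a}\cdot\frac X8-\frac{s_1X}{32a}=\frac{s_1X}{32a}.
\end{equation}

\emph{Step 3: an upper bound.} Fix $\tau\in[t'',t]$. By \eqref{slow} and \eqref{Pest},
\[
aP(r,\tau)\ge\big(e^{r^2\Delta}w(\tau)\big)(x_0)\ge\frac{s_1}a-\frac{s_1}{2a}=\frac{s_1}{2a}.
\]
Put $m_0=s_1r^{n-2}$ and $m(\sigma)=\int_{\Omega\cap B_\sigma(x_0)}u(\tau)$. For $x\in\Omega$ with $\sigma=|x-x_0|\ge r$, we obtain
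\[
\sigma^{n-2}w(x,\tau)\ge\frac{\sigma^{n-2}P(\sigma,\tau)}a\ge\frac1a\max\Big\{\frac{m_0}{2a^2},\frac{m(\sigma)}{2^{n-2}}\Big\}\ge c_2\big(m_0+m(\sigma)\big),
\]
with $c_2=c_2(n)>0$. Since $n+\e=(n-2)k$, it follows that
\[
\int_\Omega\gamma(v)u\xi\le\frac b{c_2^k}\int_0^\infty\frac{dm(\sigma)}{(m_0+m(\sigma))^k}\le\frac{b\,m_0^{1-k}}{(k-1)c_2^k}.
\]
We combine this with \eqref{low} and use $(n-2)(k-1)-\e=2$:
\[
b(t-t'')\ge\frac{(k-1)c_2^k|S^{n-1}|}{32aL^\e}\cdot\frac{s_1^kr^2}\e .
\]
For $\e\in(0,1]$, the first factor is bounded below by some $c_1(n)>0$. Since $s_1^kr^2\ge s^k\rho^2$, this proves \eqref{tail1}.
\end{proof}

We now go backward in time. Put $H_0=\max\{2h(0),4aKM\}$. Given $t_0>0$, we define $t_0>t_1>\cdots$ by
\[
h_i=h(t_i),\qquad\Lambda(t_i)-\Lambda(t_{i+1})=h_i/2,\qquad T_i=t_i-t_{i+1},
\]
for as long as $h_i\ge H_0$. This is possible because \eqref{slow} gives $\Lambda(t_i)\ge h_i-h(0)\ge h_i/2$.

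\begin{lemma}\label{step}
Suppose that $h_i\ge H_0$. Then
\begin{equation}\label{st1}
h_{i+1}\ge h_i/2,\qquad T_i\ge\frac{h_i}{2\lambda_*},\qquad v\le2ah_{i+1}\ \text{ on }\Omega\times[t_{i+1},t_i].
\end{equation}
If $\gamma(v)\ge g>0$ on $\Omega\times[t_{i+1},t_i]$, then
\begin{equation}\label{st2}
gT_i\le(4aM/h_i)^{\frac2{n-2}} .
\end{equation}
Suppose in addition that $\e,k,s_0$ are as in Lemma \ref{tail}, that $h_i\ge2as_0$ and $h_{i+1}\ge H_0$, and that $\gamma(v)\le bw^{-k}$ on $\Omega\times[t_{i+2},t_{i+1}]$. Then
\begin{equation}\label{st3}
bT_{i+1}\ge\frac{c_1}\e\Big(\frac{h_i}{2a}\Big)^kgT_i .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{slow}, $w\le h_{i+1}+h_i/2$ on $[t_{i+1},t_i]$. Together with $\lambda\le\lambda_*$ and \eqref{vw}, this gives \eqref{st1}.

Let $x_0$ be a maximum point of $w(t_i)$, and let $\rho^2=gT_i$. By \eqref{heat1} and \eqref{Pest},
\[
h_i/2\le aP_{x_0}(\rho,t_{i+1})\le aM(\rho^{2-n}+K).
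\]
Since $aKM\le h_i/4$, we get \eqref{st2}.

Finally, apply Lemma \ref{tail} on $[t_{i+2},t_{i+1}]$ with $s=h_i/(2a)$. This is allowed because $\Lambda(t_{i+1})-\Lambda(t_{i+2})\ge h_i/4\ge s/(2a)$, and it gives \eqref{st3}.
\end{proof}

\begin{proposition}\label{pB1}
If $\mathrm{(B1)}$ holds, then $w$ and $v$ are bounded on $\Omega\times[0,\infty)$.
\end{proposition}

\begin{proof}
Write $k_c=\frac n{n-2}=1+\frac2{n-2}$ and $\ell=\limsup_{s\to\infty}s^{k_c}\gamma(s)\in(0,\infty]$. Suppose that $h$ is unbounded. Let $H\to\infty$ along a sequence on which $H^{k_c}\gamma(H)\to\ell$, and let $t_0$ be the first time at which $h=H/a$.

On $[0,t_0]$ we have $w\le h_0=H/a$ and $\gamma(v)\ge g:=\gamma(H)$. For large $H$, Lemma \ref{step} applies with $i=0,1$ and gives
\begin{equation}\label{T01}
T_0\ge cH,\qquad gT_0+gT_1\le CH^{-\frac2{n-2}} .
\end{equation}
Here and below, $c,C>0$ do not depend on $H$ or $\e$. By \eqref{T01}, $H^{k_c}g\le C$. Hence $\ell<\infty$, and $s^{k_c}\gamma(s)$ is bounded on $[v_*,\infty)$.

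Fix $\e\in(0,1]$ and $k=\frac{n+\e}{n-2}$. By \eqref{vw},
\[
\gamma(v)\le Cw^{-k_c}\le Ch_0^{k-k_c}w^{-k}\qquad\text{on }[0,t_0].
\]
For large $H$, \eqref{st3} therefore gives $T_1\ge c\,\e^{-1}H^{k_c}gT_0$. We multiply by $g$ and use \eqref{T01} to obtain $(H^{k_c}g)^2\le C\e$. Letting $H\to\infty$ and then $\e\to0$ gives $\ell=0$, a contradiction. Thus $w$ is bounded, and so is $v$ by \eqref{vw}.
\end{proof}

We can now define the exponent in Theorem \ref{TH1}:
\[
\e_*=\min\Big\{1,\ c_1(2a)^{-\frac{3(n+1)}{n-2}}\Big\},\qquad k_*=\frac{n+\e_*}{n-2}.
\]
It depends only on $n$.

\begin{proposition}\label{pB2}
If $\mathrm{(B2)}$ holds, then $w$ and $v$ are bounded on $\Omega\times[0,\infty)$.
\end{proposition}

\begin{proof}
Take $\e=\e_*$ and $k=k_*$. By (B2), $s^k\gamma(s)$ is increasing for large $s$ and tends to infinity. Hence there is $H_1\ge v_*$ such that
\begin{equation}\label{rec}
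(\sigma+KM)^k\gamma(\sigma)\le(2H)^k\gamma(H)\qquad\text{whenever }H\ge H_1\text{ and }v_*\le\sigma\le H .
\end{equation}
Put $H_2=\max\{H_0,H_1,2as_0\}$, and let $t_0$ be any time with $h_0>H_2$. Each backward step lowers $\Lambda$ by at least $H_0/2$. There is therefore a first index $j\ge1$ with $h_j\le H_2$. For $0\le i<j$, define
\[
g_i=\gamma(2ah_{i+1}),\qquad Q_i=(h_ih_{i+1})^kg_iT_i .
\]
By \eqref{st1}, $\gamma(v)\ge g_i$ on $[t_{i+1},t_i]$, and $2ah_{i+1}\ge H_1$.

Suppose that $i+1<j$. On $[t_{i+2},t_{i+1}]$ we use \eqref{vw}, and \eqref{rec} with $H=2ah_{i+2}$, to get
\[
w^k\gamma(v)\le b:=(2a)^{2k}h_{i+2}^k\,g_{i+1}.
\]
Then \eqref{st3} and the choice of $\e_*$ give
\[
h_{i+2}^k\,g_{i+1}T_{i+1}\ge\frac{c_1}{\e_*(2a)^{3k}}\,h_i^kg_iT_i\ge h_i^kg_iT_i .
\]
Multiplying by $h_{i+1}^k$, we find that $Q_{i+1}\ge Q_i$.

Since $H_2<h_{j-1}\le2h_j\le2H_2$, estimate \eqref{st2} now yields
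\[
Q_0\le Q_{j-1}\le(2H_2^2)^k(4aM/H_2)^{\frac2{n-2}} .
\]
On the other hand, \eqref{rec} with $\sigma=v_*$ bounds $h_1^kg_0$ from below by a positive constant. By \eqref{st1}, $Q_0\ge c\,h_0^{k+1}$ with $c>0$ independent of $t_0$. Thus $h(t_0)$ is bounded independently of $t_0$.
\end{proof}

\subsection{The condition (B3)}
In this subsection we assume that
\begin{equation}\label{k4}
\kappa\le k\ \text{ on }(0,\infty)\qquad\text{for some }0<k<\frac4{n-2}.
\end{equation}
For $n=3$ this is (B3). We write $z=\log v$.

We use three properties of smooth bounded domains. Any two points $x,y\in\Ob$ are joined by a path in $\Ob$ of length at most $C|x-y|$. For $x\in\Ob$ and $\rho\le1$, we have $|\Omega\cap B_\rho(x)|\ge c\rho^n$. For $x\in\partial\Omega$ and $y\in\Ob$, we have $\nu(x)\cdot(x-y)\ge-C_0|x-y|^2$.

\begin{lemma}\label{harn}
Let $0<\rho\le1$, and suppose that $|\nabla z|\le D/\rho$ in $\Omega$ at some time. Then at that time, for all $x,y\in\Ob$ and $L\ge1$,
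\begin{align}
v(y)&\le C\max\{1,|x-y|/\rho\}^{n-2}\,v(x),\label{h1}\\
|\nabla\varphi|&\le\frac C{L\rho}\,\varphi+\frac{C_L}\rho\,v\gamma(v).\label{h2}
\end{align}
Here $C$ depends only on $\Omega,k,D$, and $C_L$ depends also on $L$.
\end{lemma}

\begin{proof}
Put $r=|x-y|$. If $r\le\rho$, then \eqref{h1} follows by integrating $\nabla z$ along a path. If $r>\rho$, we use that case and \eqref{G}:
\begin{align*}
v(y)\le\frac C{\rho^n}\int_{\Omega\cap B_\rho(y)}v&\le C\int_\Omega\frac{u(y')\,dy'}{(\rho+|y'-y|)^{n-2}}\\
&\le C\Big(\frac r\rho\Big)^{n-2}\int_\Omega\frac{u(y')\,dy'}{(r+|y'-y|)^{n-2}}\le C\Big(\frac r\rho\Big)^{n-2}v(x).
\end{align*}

For \eqref{h2}, we write
\[
\nabla\varphi(x)=\gamma(v(x))\nabla v(x)+\int_\Omega\nabla_xG(x,y)\big[\gamma(v(y))-\gamma(v(x))\big]u(y)\,dy .
\]
The first term is at most $Dv\gamma(v)/\rho$ in modulus. Since $|\nabla\log\gamma(v)|\le kD/\rho$, the bracket is at most $C_L\gamma(v(x))|x-y|/\rho$ in modulus when $|x-y|\le L\rho$. By \eqref{G}, this region contributes at most $C_Lv\gamma(v)/\rho$. In the remaining region, $|\nabla_xG|\le CG/(L\rho)$. Its contribution is therefore at most $C(\varphi+v\gamma(v))/(L\rho)$.
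\end{proof}

\begin{proposition}\label{pB3}
If \eqref{k4} holds, then $\nabla\log v$ and $v$ are bounded on $\Omega\times[0,\infty)$.
\end{proposition}

\begin{proof}
Put $\beta=4/k>n-2$. Fix $\psi\in C^\infty(\Ob)$ with $\partial_\nu\psi>C_0$ on $\partial\Omega$. For $\rho\in(0,1]$ and $x,y\in\Ob$, define
\[
r=|x-y|,\qquad q=\log r+\psi(x)+\psi(y),\qquad\omega=\operatorname{arsinh}(e^q/\rho),
\]
with $\omega=0$ when $x=y$, and
\[
Z(x,y,t)=z(y,t)-z(x,t)-\beta\omega .
\]
If $Z(\cdot,\cdot,t)\le0$, then $|\nabla z(t)|\le D_0/\rho$, where $D_0=\beta e^{2\max\psi}$. Since $z(\cdot,0)$ is Lipschitz and $\operatorname{arsinh}$ is concave and unbounded on $[0,\infty)$, we have $Z(\cdot,\cdot,0)\le0$ for all small $\rho$.

We claim that the following holds for small $\rho$ and every $T>0$:
\begin{equation}\label{claim}
|\nabla z|\le2D_0/\rho\ \text{ on }\Omega\times[0,T]\quad\Longrightarrow\quad Z\le0\ \text{ for }t\in[0,T].
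\end{equation}
Since $z\in C^0([0,\infty);C^1(\Ob))$, the claim and a continuity argument give $|\nabla z|\le D_0/\rho$ for all $t$. Then \eqref{h1} and $\min v\le\ub$ show that $v$ is bounded.

It remains to prove \eqref{claim}. Below, $c$, $C$ and the constants in $O(\cdot)$ depend only on $\Omega$ and $k$. Set
\[
\zeta=\frac uv=1-\Delta z-|\nabla z|^2\ge0,\qquad B=1+k\gamma(v_*)\max_{\Ob\times[0,T]}\zeta .
\]
If \eqref{claim} fails, then for some $\eta_0>0$ the maximum of $Z$ reaches $\eta:=\eta_0e^{Bt}$ at a first time $t\in(0,T]$. Let $(x,y)$ be a maximum point at that time. Then $x\ne y$, $Z=\eta$ and $Z_t\ge B\eta$.

\emph{Step 1: location of the maximum.} Put $\vartheta=\tanh\omega$. Then $d\omega/dq=\vartheta$ and $d^2\omega/dq^2=\vartheta(1-\vartheta^2)$.

If $x\in\partial\Omega$, then $\partial_{\nu(x)}q\ge-C_0+\partial_\nu\psi>0$. Hence $\partial_{\nu(x)}Z=-\beta\vartheta\,\partial_{\nu(x)}q<0$, which is impossible at a maximum. The same argument applies to $y$, so both points lie in $\Omega$.

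Next, \eqref{h1} gives
\[
(cr/\rho)^\beta\le e^{\beta\omega}\le\frac{v(y)}{v(x)}\le C\max\{1,r/\rho\}^{n-2}.
\]
Since $\beta>n-2$, we conclude that
\begin{equation}\label{near}
r\le C\rho,\qquad c\,r/\rho\le\vartheta\le\omega\le C\,r/\rho .
\end{equation}

\emph{Step 2: the diffusion terms.} Let $\mu$ be the value of $e^{-2\omega}$ at the maximum point. Then $1-\mu=\vartheta(1+\mu)$. Choose an orthonormal basis with $e_1=(y-x)/r$, and consider the constant vector fields
\[
X_1=e_1\cdot\nabla_x-\mu e_1\cdot\nabla_y,\qquad X_i=e_i\cdot\nabla_x+\mu e_i\cdot\nabla_y\quad(2\le i\le n).
\]
By \eqref{near}, $X_1(\psi(x)+\psi(y))=O(r+1-\mu)=O(\vartheta)$. Direct differentiation then gives
\begin{align*}
X_1q&=-\frac{1+\mu}r+O(\vartheta),&X_1^2q&=-\frac{(1+\mu)^2}{r^2}+O(1),\\
X_iq&=O(1),&X_i^2q&=\frac{(1+\mu)^2\vartheta^2}{r^2}+O(1)\qquad(i\ge2).
\end{align*}
At the maximum, $\sum_iX_i^2Z\le0$. Also $X_i^2\omega=\vartheta X_i^2q+\vartheta(1-\vartheta^2)(X_iq)^2$ and $\vartheta/r=O(1/\rho)$. Therefore
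\[
\mu^2\Delta z(y)-\Delta z(x)\le\beta\sum_{i=1}^nX_i^2\omega=\beta(n-2)\frac{(1+\mu)^2\vartheta^3}{r^2}+O\Big(\frac\vartheta\rho\Big).
\]
The first-order conditions are $\nabla z(y)=\beta\vartheta\nabla_yq$ and $\nabla z(x)=-\beta\vartheta\nabla_xq$. Both $|\nabla_xq|^2$ and $|\nabla_yq|^2$ equal $r^{-2}+O(1/r)$, and $1-\mu^2=\vartheta(1+\mu)^2$. Hence
\[
\mu^2|\nabla z(y)|^2-|\nabla z(x)|^2=-\beta^2\frac{(1+\mu)^2\vartheta^3}{r^2}+O\Big(\frac\vartheta\rho\Big).
\]
We add the last two relations and use $1-\mu^2=O(\vartheta)$, $\beta>n-2$ and \eqref{near}. This gives
\[
\zeta(x)-\mu^2\zeta(y)\le\vartheta\Big(\frac C\rho-\frac c{\rho^2}\Big).
\]
By \eqref{k4}, $s^k\gamma(s)$ is non-decreasing. Since $v(y)/v(x)=e^{\beta\omega+\eta}$ and $k\beta=4$, we have
\[
\gamma(v(y))\ge\gamma(v(x))e^{-4\omega-k\eta}\ge\gamma(v(x))\,\mu^2(1-k\eta).
\]
It follows that
\begin{equation}\label{diff}
\gamma(v(x))\zeta(x)-\gamma(v(y))\zeta(y)\le\gamma(v(x))\,\vartheta\Big(\frac C\rho-\frac c{\rho^2}\Big)+(B-1)\eta .
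\end{equation}

\emph{Step 3: the nonlocal term.} Join $x$ to $y$ by a path of length at most $Cr\le C\rho$. On this path, $v\gamma(v)\le Cv(x)\gamma(v(x))$. By \eqref{h2} and Gronwall's inequality,
\[
\varphi(y)\le e^{Cr/(L\rho)}\Big(\varphi(x)+C_L\frac r\rho\,v(x)\gamma(v(x))\Big).
\]
By \eqref{near}, we can fix $L=L(\Omega,k)$ so that $Cr/(L\rho)\le\beta\omega$. Since $v(y)\ge e^{\beta\omega}v(x)$, we obtain
\begin{equation}\label{nonloc}
\frac{\varphi(y)}{v(y)}-\frac{\varphi(x)}{v(x)}\le C\vartheta\,\gamma(v(x)).
\end{equation}

Finally, \eqref{key} reads $z_t=\varphi/v-\gamma(v)\zeta$. Adding \eqref{diff} and \eqref{nonloc}, we find
\[
B\eta\le Z_t\le\gamma(v(x))\,\vartheta\Big(\frac C\rho-\frac c{\rho^2}\Big)+(B-1)\eta .
\]
This is impossible when $\rho\le c/C$, and \eqref{claim} is proved.
\end{proof}

\section{Proof of Theorem \ref{TH1}}
\subsection{Uniform-in-time boundedness}
Under any one of (B1)--(B3), Propositions \ref{pB1}, \ref{pB2} and \ref{pB3} give $v\le v^*$ for some constant $v^*$. Choose a smooth, bounded, non-decreasing function $S$ with $S(s)=s$ for $s\le v^*$. Then $\tilde\gamma=\gamma\circ S$ satisfies (A0) and $\inf\tilde\gamma>0$. The pair $(u,v)$ also solves \eqref{P} with motility $\tilde\gamma$. Theorem \ref{exist}, including its uniqueness assertion, therefore gives \eqref{bdd}.\qed

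\subsection{Exponential stabilization toward constant steady states}
Put $k_1=\frac{n-1}{n-2}$, so that $1<k_1<\frac n{n-2}$. We first show that the ratio $v/v_*$ eventually obeys a bound that does not depend on $\gamma$ or $u_0$.

\begin{lemma}\label{absorb}
There is $\Theta\ge1$, depending only on $\Omega$, such that if $\kappa\le k_1$ on $(0,\infty)$, then $v_*\le v\le\Theta v_*$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
The function $s^{k_1}\gamma(s)$ is non-decreasing, so (B1) holds. By Proposition \ref{pB1} and \eqref{vw}, the number $Y=\limsup_{t\to\infty}h(t)/M$ is finite and positive.

Let $Y'>Y$. For large $t$ we have $v\le aMY'$, and hence
\[
\gamma(v)\ge g:=\gamma(v_*)\Big(\frac{v_*}{aMY'}\Big)^{k_1}.
\]
Fix $\theta>0$, and apply \eqref{heat1} and \eqref{Pest} on $[t-\theta/g,t]$. For large $t$ this gives
\[
h(t)\le aM\big(\theta^{-\frac{n-2}2}+K\big)+\lambda_*\theta/g .
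\]
Recall that $\lambda_*=\gamma(v_*)M/|\Omega|$ and $v_*=M\inf G$. Letting $t\to\infty$ and then $Y'\to Y$, we obtain
\[
Y\le C(\Omega)\big(1+\theta^{-\frac{n-2}2}+\theta Y^{k_1}\big).
\]
The choice $\theta=Y^{-2k_1/n}$ yields $Y\le C(\Omega)(1+2Y^{\frac{n-1}n})$. Thus $Y$ is bounded in terms of $\Omega$ alone. Since $v\le aw$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of \eqref{expo}.} Define
\[
k_s=\min\big\{k_1,\ 1+\tfrac12\mu_1\Theta^{-k_1}\big\}>1,
\]
and assume that $\kappa\le k_s$. Then (B1) holds, and so does \eqref{bdd}.

Put $E=\int_\Omega\big(|\nabla v|^2+|v-\ub|^2\big)$. We test the first equation of \eqref{P} with $v$ and substitute $u=v-\Delta v$. This gives the identity of \cite{AY,J}:
\[
\frac12E'+\int_\Omega\gamma(v)|\Delta v|^2=\int_\Omega(\kappa(v)-1)\gamma(v)|\nabla v|^2 .
\]
For large $t$, Lemma \ref{absorb} gives $\Theta^{-k_1}\gamma(v_*)\le\gamma(v)\le\gamma(v_*)$. We also have $\int_\Omega|\Delta v|^2\ge\mu_1\int_\Omega|\nabla v|^2$. By the choice of $k_s$ and Poincar\'e's inequality,
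\[
E'\le-\mu_1\Theta^{-k_1}\gamma(v_*)\int_\Omega|\nabla v|^2\le-\frac{\mu_1^2\,\Theta^{-k_1}\gamma(v_*)}{1+\mu_1}\,E
\]
for large $t$. Hence $E$ decays exponentially.

Next, $u$ is a bounded solution of $u_t=\nabla\cdot(\gamma(v)\nabla u+u\gamma'(v)\nabla v)$ with zero flux on $\partial\Omega$. By \eqref{bdd}, this equation is uniformly parabolic with bounded coefficients. The H\"older estimate for conormal problems \cite[Chapter VI]{Li} gives $\sigma\in(0,1)$ with $\sup_{t\ge1}\|u(t)\|_{C^\sigma(\Ob)}<\infty$.

Given $x\in\Ob$ and $r\in(0,1]$, take $\phi\ge0$ supported in $B_r(x)$, with $\int_\Omega\phi=1$ and $\|\phi\|_{H^1(\Omega)}\le Cr^{-1-n/2}$. Since $u-\ub=(I-\Delta)(v-\ub)$, we have for $t\ge1$
\[
|u(x,t)-\ub|\le Cr^\sigma+\Big|\int_\Omega(u-\ub)\phi\Big|\le Cr^\sigma+Cr^{-1-n/2}E(t)^{1/2}.
\]
Taking $r=e^{-\delta t}$ with small $\delta>0$ shows that $\|u-\ub\|_{L^\infty(\Omega)}$ decays exponentially. Elliptic regularity gives the same for $\|v-\ub\|_{W^{1,\infty}(\Omega)}$, and \eqref{expo} follows.\qed

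\section{Proof of Theorem \ref{TH2}}
By uniqueness, the solution is radial. For $\sigma>0$, the map $(u,v)\mapsto\sigma(u,v)(x,\sigma^{-k}t)$ preserves \eqref{P}. We may therefore assume that
\[
m(r,t)=\int_0^ru(s,t)s^{n-1}\,ds\qquad\text{satisfies}\qquad m(R,t)=1 .
\]
Integrating the first equation of \eqref{P} gives
\begin{equation}\label{meq}
m_t=v^{-k}r^{-2}\mathcal Lm,\qquad\mathcal L=(r\partial_r)^2+(q-n)\,r\partial_r,\qquad q=-\frac{k\,rv_r}v .
\end{equation}
We write $k'=k(n-2)>2n$.

\begin{lemma}\label{drift}
There is $C_1>0$, depending only on $n,k,R$, such that for $0<r\le R$ and $t>0$,
\[
v\le C_1r^{2-n},\qquad q\ge k'm-C_1r .
\]
\end{lemma}

\begin{proof}
We have $r^{n-1}v_r=\int_0^rvs^{n-1}ds-m$, and both terms on the right lie in $[0,1]$. Hence $|v_r|\le r^{1-n}$. Together with $\int_0^Rvs^{n-1}ds=1$, this gives $v(R,t)\le C$. Therefore
\[
r^{n-2}v\le\frac1{n-2}+Cr .
\]
Let $I$ be the radial solution of $\Delta I=I$ with $I(0)=1$. On $[0,R]$ it satisfies $1\le I\le1+Cr$ and $0\le I'\le C$. From $\big(r^{n-1}(vI'-Iv_r)\big)_r=r^{n-1}Iu$ we get $r^{n-1}(vI'-Iv_r)\ge m$. Since $0\le m\le1$, it follows that
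\[
q\ge\frac{km}{r^{n-2}Iv}-\frac{krI'}I\ge k'm-Cr .\qedhere
\]
\end{proof}

We now construct the subsolution. Set
\[
\beta=\frac{k'A}2>n,\qquad\delta=\frac{\beta-n}2,\qquad\eta=\min\Big\{\frac A4,\frac\delta{k'}\Big\},
\]
\[
r_0=\frac\delta{2C_1},\qquad j=n+1+C_1R,\qquad L=A\beta C_1R\,r_0^{-\beta-j}.
\]
Fix $\rho_0\in(0,R)$ with $L\rho_0^\beta R^j\le\eta/2$. With $c_3>0$ to be chosen, let $\rho$ solve $\rho'=-c_3\rho^{k'-1}$, $\rho(0)=\rho_0$. Thus
\[
\rho(t)=\big(\rho_0^{2-k'}+c_3(k'-2)t\big)^{-\frac1{k'-2}} .
\]
Define
\[
\phi=\frac{r^\beta}{r^\beta+\rho^\beta},\qquad\underline m=A\phi-\eta+L\rho^\beta r^j .
\]
Then $\underline m\le A\phi-\eta/2<A$. Moreover, $\underline m<0$ for $r\le c_0\rho$, where $c_0=(\eta/2A)^{1/\beta}<1$.

Put $r_*=c_0\rho_0$. The hypothesis of the theorem says that $m(r_*,0)\ge A$. Hence $m>\underline m$ at $t=0$. This inequality also holds at $r=0$ and at $r=R$ for all $t$.

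Suppose that $m-\underline m$ vanishes for a first time $t>0$, at some point $r$. Then $c_0\rho<r<R$, and at this point $m_t\le\underline m_t$ and $\mathcal Lm\ge\mathcal L\underline m$. Since $m\ge A\phi-\eta$ there, Lemma \ref{drift} gives
\[
q\ge2\beta\phi-\delta-C_1r,\qquad q\ge-C_1R .
\]
Write $W=A\beta\phi(1-\phi)>0$, so that $Ar\phi_r=W$. Then
\[
\mathcal L\underline m=W(\beta-2\beta\phi+q-n)+L\rho^\beta j(j+q-n)r^j\ge W(\delta-C_1r)+L\rho^\beta r^j .
\]
If $r\le r_0$, then $C_1r\le\delta/2$. If $r>r_0$, then $WC_1r\le A\beta C_1R(\rho/r_0)^\beta\le L\rho^\beta r^j$. In both cases, $\mathcal L\underline m\ge\delta W/2$. By \eqref{meq} and Lemma \ref{drift},
\[
m_t\ge C_1^{-k}(c_0\rho)^{k'-2}\,\frac\delta2\,W .
\]
On the other hand, $\rho$ is decreasing, so
\[
\underline m_t\le-\frac{\rho'}\rho\,W=c_3\rho^{k'-2}W .
\]
With $c_3=\delta C_1^{-k}c_0^{k'-2}/4$, these two bounds contradict $m_t\le\underline m_t$.

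Thus $m>\underline m$ for all $t$. In particular,
\[
m(\rho(t),t)\ge A/2-\eta\ge A/4 .
\]
This gives $\|u(t)\|_{L^\infty(\Omega)}\ge c\rho(t)^{-n}$. By \eqref{G}, it also gives $v(0,t)\ge c\rho(t)^{2-n}$. The formula for $\rho(t)$ completes the proof.\qed

\end{document}
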